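\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\fB}{\mathfrak B}
\newcommand{\vR}{\vec{\mathcal R}}
\newcommand{\vS}{\vec{\mathcal S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\sgn}{sgn}

\title{The dyadic Riesz vector:\\ the optimal dependence on the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the $L^p$ norms of the Riesz vector in $\R^d$ and of the dyadic Riesz vector of Domelevo and Petermichl, acting on functions with values in a Banach space. For every $1<p<\infty$, the largest possible ratio of the first norm to the second has order $\sqrt d\,\exp(-\Theta(\sqrt{\log d}))$. In particular, the comparison with constant one stated by these authors fails for some UMD spaces. We also prove two substitutes for it that are free of the dimension.
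\end{abstract}

\section{Introduction}

Let $X\neq\{0\}$ be a UMD Banach space and $1<p<\infty$. We consider the Riesz vector $\vR=(\cR_1,\dots,\cR_d)$ on $\R^d$ and the dyadic Riesz vector $\vS=(\cS_1,\dots,\cS_d)$ on $[0,1)$, whose definition is recalled below. Their norms from $L^p(X)$ to $L^p(\ell^2_d(X))$ are denoted by $\|\vR\|_p$ and $\|\vS\|_p$. We write $\hbar_p$ for the norm of the Hilbert transform on $L^p(\R,X)$.

For $d=1$, \textsc{Domelevo} and \textsc{Petermichl} \cite{DP3} proved that the two norms are comparable, uniformly in $X$ and $p$. In higher dimensions they bound $\|\vS\|_p$ by a universal multiple of $\|\vR\|_p$ in \cite{DP1}. The main results of \cite{DP2} are the reverse inequalities
\[
\|\cR_j\|_p\le\|\cS_j\|_p\qquad\text{and}\qquad\|\vR\|_p\le\|\vS\|_p .
\]
The argument given for the second one has a gap. It applies $\cS_j$ to a martingale that depends on $j$, whereas $\|\vS\|_p$ controls the $d$ components only when they act on the same function. This raises the question of the true size of
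\[
K_p(d):=\sup_X\ \|\vR\|_p\,/\,\|\vS\|_p ,
\]
the supremum being over all UMD spaces. Our main result answers it.

\begin{theorem}[Optimal growth]\label{T:main}
There are an absolute constant $C$ and constants $c_p,C_p>0$ such that for all $d\ge1$
\[
C_p^{-1}\sqrt d\;e^{-C\sqrt{\log d}}\ \le\ K_p(d)\ \le\ C_p\sqrt d\;e^{-c_p\sqrt{\log d}} .
\]
The lower bound is witnessed by a finite dimensional space that does not depend on $p$.
\end{theorem}

Thus \cite[Theorem 2]{DP2} is false as stated, and it remains false with any constant $O(d^{\alpha})$, $\alpha<1/2$. On the other hand, the constant $\sqrt d$ can be improved by more than any power of $\log d$. The next result describes what does hold independently of $d$.

\begin{theorem}[Upper bounds free of the dimension]\label{T:free}
\leavevmode
\begin{itemize}
\item[(a)] Let $\lambda\in\R^d$ be a unit vector. Then $\|(\lambda_j\cR_j)_{j=1}^d\|_p\le\|\vS\|_p$. This remains true when the norm of $\ell^2_d(X)$ is replaced on both sides by any continuous seminorm on $X^d$.
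\item[(b)] We have $\|\vR\|_p\le C_p\,\hbar_p\,\|\vS\|_p\le C_p\|\vS\|_p^2$.
\end{itemize}
\end{theorem}

Part (a) contains the inequality $\|\cR_j\|_p\le\|\cS_j\|_p$ of \cite{DP2}, and it gives $K_p(d)\le\sqrt d$. By (b), the linear comparison is uniform in $d$ for each fixed UMD space. We do not determine the best constants in the exponents of Theorem~\ref{T:main}, nor whether $\|\vR\|_p\le\|\vS\|_p$ holds for $X=\R$.

Several ideas come from earlier work. The random walks behind Theorem~\ref{T:free} are those of \cite{DP3,DP2}; we change the vertical component so that one walk serves all directions. We use the representations of \textsc{Gundy--Varopoulos} \cite{GV} and \textsc{Pisier} \cite{Pi}, and the modulation argument of \textsc{Bourgain} \cite{Bo}. The recipe that turns a matrix on a tree into a Banach space is due to \textsc{Lorist} and \textsc{van Neerven} \cite{LvN}, who used it to show that the quadratic relations between $\hbar_p$ and the UMD constant are sharp. The removal of heavy balls in Lemma~\ref{L:onescale} is in the spirit of data-dependent hashing \cite{ANNRW}.

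\paragraph{Dyadic system and dyadic Riesz transforms}
Let $\cD_t$ be the set of dyadic subintervals of $I_0=[0,1)$ of length $2^{-t}$, and $\E_t$ the associated conditional expectation. An interval $I$ has children $I_\pm$, parent $\hat I$ (with $\hat I_0=I_0$) and Haar function $h_I=|I|^{-1/2}(\one_{I_+}-\one_{I_-})$. Averages over $I$ are written $\av{\cdot}_I$. The \emph{slice} $j$ consists of the generations $t\ge1$ with $t\equiv j$ modulo $d$, and a \emph{layer} consists of the generations $kd+1,\dots,kd+d$. The operator $\cS_j$ sends $h_{I_\pm}$ to $\pm h_{I_\mp}$ when the generation of $I_\pm$ is in slice $j$. It sends all other Haar functions and the constants to zero. The following properties are immediate.
\begin{itemize}
\item[(S1)] $\cS_j$ is antisymmetric, and $\sum_j\|\cS_jf\|_2^2\le\|f\|_2^2$ for Hilbert space valued $f$.
\item[(S2)] If $f$ has mean zero and is supported in $I$, then $\cS_jf$ is supported in $\hat I$.
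\item[(S3)] The parts of $\cS_1,\dots,\cS_d$ acting on the $h_J$ with $J\subsetneq I$ form a rescaled copy of $\vS$, up to a cyclic permutation of the indices.
\end{itemize}
The tosses are $\eps_t=\sum_{I\in\cD_t}|I|^{1/2}h_I$, and $\eps_t^\pm=\one_{\{\eps_{t-1}=\pm1\}}\eps_t$. If $\phi$ depends only on $\eps_0,\dots,\eps_{t-2}$, then
\begin{equation}\label{eq:toss}
\cS_j(\phi\,\eps_t^\pm)=\pm\phi\,\eps_t^\mp\quad\text{for $t$ in slice $j$},\qquad \cS_j(\phi\,\eps_t^\pm)=0\quad\text{otherwise}.
\end{equation}
A function is \emph{simple} if it depends on finitely many tosses.

\paragraph{Representation of the Riesz transforms}
The multiplier of $\cR_j$ is $-i\xi_j/|\xi|$. By transference \cite[Section 5.7]{HNVW}, \cite{GMS}, the norms above do not change if $\R^d$ is replaced by a torus, the multipliers being zero at the origin. We always work on a torus with normalized measure. There the operator $\cH_z$ with multiplier $-i\sgn(z\cdot\xi)$ has norm at most $\hbar_p$, and $\hbar_p\le\|\cR_1\|_p$. If $\gamma$ is a standard Gaussian vector in $\R^d$, a comparison of multipliers gives Pisier's formula
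\begin{equation}\label{eq:pisier}
\cR_j=\sqrt{\pi/2}\ \E\,\gamma_j\cH_\gamma .
\end{equation}

\paragraph{Summary of notations}
All spaces are regarded as real. We put $p'=p/(p-1)$ and $p^*=\max(p,p')$. The letters $c,C$ denote absolute constants, and subscripts indicate further dependences. The norm of a measure is its total variation. In Sections~\ref{S:upper} and~\ref{S:lower} the dimension $d$ is larger than an absolute constant.

\section{Discrete random walks and martingales}

\paragraph{Independent blocks}
For simple functions $x,y$ on $I_0$, define a signed measure on pairs of values by
\[
\sigma_j^{x,y}(a,b)=\int_{I_0}\cS_j(\one_{\{x=a\}})\,\one_{\{y=b\}} .
\]
Its marginals vanish, and $\sigma_j^{y,x}(b,a)=-\sigma_j^{x,y}(a,b)$. Each generation contributes a kernel of $L^1$ norm one to $\cS_j$. Hence $\|\sigma_j^{x,y}\|$ is at most the number of tosses of slice $j$ on which $x$ depends. For $\R^d$-valued $x,y$ we write $\sigma_j^{x,y}(v)=\sum_{a,b}v(a-b)\sigma_j^{x,y}(a,b)$.

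A \emph{block} is a finite union of consecutive layers. Successive blocks are always separated by an unused layer. Suppose that $x=(x_l)$ and $y=(y_l)$, where $x_l,y_l$ depend only on the tosses of the $l$-th block. Then
\begin{equation}\label{eq:product}
\sigma_j^{x,y}=\sum_l\ \bigotimes_{k<l}\law(x_k,y_k)\ \otimes\ \sigma_j^{x_l,y_l}\ \otimes\ \bigotimes_{k>l}\big(\law(x_k)\otimes\law(y_k)\big).
\end{equation}
Indeed, if $F_l$ depends only on the $l$-th block, then the martingale expansion of $\prod F_l$ and \eqref{eq:toss} give $\cS_j\prod F_l=\sum_l\prod_{k<l}F_k\cdot\cS_jF_l\cdot\prod_{k>l}\E F_k$.

\paragraph{Change of exponent}
Let $T=\sum_j\cS_j\otimes T_j$, with bounded operators $T_j:Y\to Z$ between Banach spaces. Let $[T]$ be the largest $L^\infty(Y)\to L^1(Z)$ norm, on simple functions, of an operator obtained from $T$ by permuting the $T_j$ cyclically. The next lemma is a standard stopping time argument; compare \cite{CDO}.

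\begin{lemma}\label{L:exponent}
We have $\|T\|_{L^p(Y)\to L^p(Z)}\le Cp^*[T]$.
\end{lemma}

\begin{proof}
For simple $f,g$ write $\av{Tf,g}=\sum_I\beta_I(f,g)$, where $\beta_I$ involves only the Haar coefficients at $I_\pm$. Select $I_0$. Inside each selected interval $J$, select the maximal intervals $J'$ on which the average of $|f|$ or of $|g|$ exceeds four times its average on $J$. They cover at most half of $J$.

Let $f^J,g^J$ be obtained by averaging $f,g$ over each child of each $J'$. On $J$ they are bounded by $16\av{|f|}_J$ and $16\av{|g|}_J$. The sum of $\beta_I(f,g)$ over those $I\subset J$ that lie in no $J'$ equals $\sum_{I\subset J}\beta_I(f^J,g^J)$. By (S3) its modulus is at most $256[T]\,|J|\av{|f|}_J\av{|g|}_J$. The sum over $J$ is at most $512[T]$ times the integral of the product of the dyadic maximal functions of $|f|$ and $|g|$. Doob's inequality concludes the proof.
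\end{proof}

For signs $\varsigma_j=\pm1$ let $\cS^\varsigma=\sum_j\varsigma_j\cS_j$. Starting from (S1), and alternating Lemma~\ref{L:exponent} with Fubini's theorem, we get
\begin{equation}\label{eq:lattice}
\|\cS^\varsigma\|_{L^p(\R)}+\|\cS^\varsigma\|_{L^2(\ell^p)}\le Cp^*,\qquad \|\cS^\varsigma\|_{L^2(\ell^p(\ell^{p'}))}\le C(p^*)^2 .
\end{equation}
The same bounds hold for each $\cS_j$.

\paragraph{Passage to Brownian motion}
Let $U^1,\dots,U^d,V^1,\dots,V^d$ be independent standard Brownian motions.

\begin{lemma}\label{L:brownian}
Let $a_j,b_j$ be predictable processes in $L^p(\Omega,L^2(dt))$ with values in a finite dimensional subspace of $X$. Let $x_0\in X$ and
\[
M=x_0+\sum_j\int_0^\infty(a_j\,dU^j+b_j\,dV^j),\qquad N_j=\int_0^\infty(b_j\,dU^j-a_j\,dV^j).
\]
Then $\|(N_j)_j\|_p\le\|\vS\|_p\|M\|_p$, for any continuous seminorm on $X^d$.
\end{lemma}

\begin{proof}
By density and the Burkholder--Davis--Gundy inequalities, we may assume that the integrands live on finitely many intervals $(t_{k-1},t_k]$, and that on each they equal a bounded continuous function of the increments over the earlier intervals. Assign a block of $n$ layers to the $k$-th interval. Replace the increments of $U^j$ and $V^j$ by $\sqrt{2(t_k-t_{k-1})/n}$ times $\sum\eps_t^-$ and $\sum\eps_t^+$ respectively, where $t$ runs through slice $j$ within this block.

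By \eqref{eq:toss}, $\cS_j$ maps the resulting discrete version of $M$ to that of $N_j$. The $\eps_t^\pm$ are martingale differences with $\eps_t^+\eps_t^-=0$. Their conditional variances $\one_{\{\eps_{t-1}=\pm1\}}$ are independent in $t$ and have mean $1/2$. By the martingale central limit theorem, the discrete increments converge jointly in law to the Brownian ones as $n\to\infty$. All their moments stay bounded, so the inequality passes to the limit.
\end{proof}

\paragraph{Strategy and plan}
By \eqref{eq:pisier}, $\cR_j$ detects the linear dependence of a kernel on the $j$-th coordinate of a Gaussian step. The operator $\cS_j$ detects only second differences in that coordinate. To recover the linear term from second differences one needs steps that are much longer than Gaussian ones.

In Section~\ref{S:upper} we show that sparse steps of length up to $e^{c\sqrt{\log d}}$ go almost unnoticed, in any Banach space. This leads to the upper bound. In Section~\ref{S:lower} we construct a kernel that suppresses steps longer than $e^{C\sqrt{\log d}}$, and we repeat it over many scales. This leads to the lower bound. Section~\ref{S:main} contains the proofs of the theorems.

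\section{Auxiliary results for the upper bound}\label{S:upper}

Here $p=2$, $s=\|\vS\|_2$ and $\Lambda=s\log d$. We use $\hbar_2\le s$, which follows from Theorem~\ref{T:free}(a); the proof of that theorem does not rely on this section. Fix trigonometric polynomials $f$ and $g_j$ with values in $X$ and $X^*$. Assume $\|f\|_2\le1$ and $\sum\rho_j^2\le1$, where $\rho_j=\|g_j\|_2$. Put
\[
k_j(z)=\av{\cH_zf,g_j},\qquad v_j(z)=\E\,k_j(z+\gamma),\qquad u_j(z)=\E\,k_j(z+\sqrt2\gamma).
\]
These functions are odd and bounded by $s\rho_j$. Since $k_j$ is homogeneous of degree zero, $u_j(z)=v_j(z/\sqrt2)$. Therefore the next two lemmas also hold with $u$ in place of $v$.

\begin{lemma}[From one scale to all scales]\label{L:scales}
Let $x$ be an $\R^d$-valued function of the tosses of a block. Suppose that it depends on at most $d$ tosses of slice $j$ whenever $g_j\ne0$. Then
\[
\sum_j|\sigma_j^{x,x}(v_j)|\le Cs\log(d+\max|x|).
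\]
\end{lemma}

\begin{proof}
Since we may change the signs of the $g_j$, it suffices to bound the sum without absolute values. Let $\Gamma=(d+\max|x|)^3$. Let $\zeta$ be a vector depending on a later block, and $Y=x+\zeta$. Place copies $Y_{-m},\dots,Y_m$ of $Y$ on successive blocks, and put $Z=\sum_lt\Gamma^{-l}Y_l$ for some $t>0$. Applying $\vS$ to $f(\vartheta+Z)$ for each point $\vartheta$ of the torus gives
\[
\Big|\sum_j\iint\av{\cS_j[f(\vartheta+Z)],\,g_j(\vartheta+Z)}\Big|\le s .
\]
Write $\hat\sigma_j^{x}(\xi)=\sigma_j^{x,x}(e^{i\xi\cdot})$, and let $\hat Y$ denote the characteristic function of $Y$. By \eqref{eq:product}, the sum above is $\sum_j\av{T_jf,g_j}$, where $T_j$ has the multiplier
\[
\sum_{|l|\le m}\hat\sigma_j^{Y}(t\Gamma^{-l}\xi)\prod_{l<k\le m}|\hat Y(t\Gamma^{-k}\xi)|^2,
\qquad \hat\sigma_j^{Y}=\hat\sigma_j^{x}\,|\hat\zeta|^2+\hat\sigma_j^{\zeta}.
\]
Replacing $\zeta$ by $-\zeta$ changes the sign of the odd function $\hat\sigma_j^\zeta$ and nothing else. Averaging the two choices removes this term.

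Now let $\zeta$ converge in law to $\gamma/\sqrt2$, then let $m\to\infty$, and finally average over $t\in[1,\Gamma]$ with respect to $dt/t$. The series converge because $\hat\sigma_j^x(\xi)e^{-|\xi|^2/2}$ vanishes at $0$, is smooth and decays rapidly. We obtain the multipliers
\[
\frac1{\log\Gamma}\int_0^\infty\hat\tau_j(t\xi)\frac{dt}t=\frac{\pi}{2\log\Gamma}\int i\sgn(\xi\cdot z)\,d\tau_j(z),
\qquad \tau_j=\sigma_j*\law(\gamma)*\nu .
\]
Here $\sigma_j$ is the odd measure $v\mapsto\sigma_j^{x,x}(v)$. The symmetric measure $\nu$ is the law of $\sum_{k\ge1}\Gamma^{-k}(Y_k-Y_k')$, with independent copies $Y_k,Y_k'$ of $x+\gamma/\sqrt2$. Hence $|\sum_j\int k_j\,d\tau_j|\le s\log\Gamma$.

It remains to remove $\nu$. We have
\[
\|\law(\gamma)*\nu-\law(\gamma)\|\le\int|z|\,d\nu\le Cd^{-2},
\]
and $\|\sigma_j\|\le d$ when $g_j\neq0$. So the error is at most $Cd^{-1}s\sum_j\rho_j\le Cs$.
\end{proof}

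For the rest of this section, $k,v,u$ denote the functions associated with a single $g$ with $\|g\|_2\le1$. Let $J\subset\{1,\dots,d\}$, $0<q\le1/4$ and $0\le\theta\le q/2$. Under $\E_{q,\theta}$, the pairs $(b_i,b_i')\in\{0,1\}^2$, $i\in J$, are independent, with $\E b_i=\E b_i'=q$ and $\E b_ib_i'=\theta$. For $\theta=q^2$ all these variables are independent.

\begin{lemma}[Change of coupling]\label{L:coupling}
Let $x=x(b)$ and $y=y(b')$ be $\R^d$-valued and bounded by $M$. Then
\[
\big|\E_{q,\theta}\,v(x-y)-\E_{q,q^2}\,v(x-y)\big|\le Cs\log(d+M)\,\frac{|\theta-q^2|}{q}.
\]
\end{lemma}

\begin{proof}
By continuity we may assume that $q$ and $\theta$ are dyadic rationals. We realize $(b_i,b_i')$ on the $i$-th block. Tosses of slice $2$ first choose among three cases, of probabilities $\theta$, $4(q-\theta)$ and the remainder. In the first case $b_i=b_i'=1$, and in the third $b_i=b_i'=0$. In the second case we take $t$ in slice $1$, well after these tosses, and set
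\[
b_i=\one_{\{\eps_{t-1}=1,\ \eps_t=1\}},\qquad b_i'=\one_{\{\eps_{t-1}=-1,\ \eps_t=1\}} .
\]
By \eqref{eq:toss}, $\int(\cS_1b_i)\,b_i'=(q-\theta)/2\ge q/4$.

Let $D_i$ be the mean of the mixed difference of $v(x(b)-y(b'))$ in the two variables $b_i,b_i'$. In this mean the earlier pairs have parameter $\theta$ and the later ones have parameter $q^2$. Telescoping and \eqref{eq:product} give, respectively,
\[
(\E_{q,\theta}-\E_{q,q^2})\,v(x-y)=(\theta-q^2)\sum_iD_i,\qquad
\sigma_1^{x,y}(v)=\frac{q-\theta}2\sum_iD_i .
\]
So it suffices to bound $\sigma_1^{x,y}(v)$. Let $w$ equal $x$ or $y$ according to one last toss of slice $2$. As $\cS_1$ is antisymmetric and $v$ is odd,
\[
4\sigma_1^{w,w}(v)=\sigma_1^{x,x}(v)+\sigma_1^{y,y}(v)+2\sigma_1^{x,y}(v).
\]
Apply Lemma~\ref{L:scales} to $w$, $x$ and $y$, with $g_1=g$ and all other $g_j=0$.
\end{proof}

Let $\Delta(a,q)$ be the supremum of $|\E\,u(z+Z)-u(z)|$ over the following data: a set $J$, a point $z\in[-d,d]^d$ that vanishes on $J$, and a random vector $Z$ that vanishes off $J$. The coordinates $Z_i$, $i\in J$, are required to be independent, identically distributed and symmetric, with values in $\{0,\pm a\}$ and $\mathbb P(Z_i\ne0)\le q$.

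Let $n$ be the largest integer with $2^{8n^2+6n}\le\sqrt d$, so that $n$ is comparable to $\sqrt{\log d}$. Put
\[
a_l=2^{l-n},\qquad q_l=16^{-n(l+1)},\qquad 0\le l\le2n .
\]

\begin{lemma}[Sparse jumps]\label{L:jumps}
For $0\le l\le 2n$ we have $\Delta(a_l,q_l)\le C\Lambda\,4^{-n}$.
\end{lemma}

\begin{proof}
It suffices to prove that
\begin{equation}\label{eq:rec}
\Delta(a_0,q_0)\le C\Lambda16^{-n},\qquad
\Delta(a_{l+1},q_{l+1})\le2\Delta(a_l,q_l)+C\Lambda16^{-n}.
\end{equation}

\emph{The first inequality.} Let $a=a_0$ and $\mathbb P(Z_i\neq0)=q'\le q_0$. Let $\mu$ be the normal law on $\R$ of variance $1/2$, and $\alpha=(\delta_{a/2}-\delta_{-a/2})*\mu$. For $i\in J$, the variable $Z_i+\gamma_i$ has the law $\mu*\mu+\frac{q'}2\alpha*\alpha$.

The density of $\alpha$ with respect to $\mu$ is $2e^{-a^2/4}\sinh(at)$. Hence the restriction $\tilde\alpha$ of $\alpha$ to $\{|t|\le1/(4a)\}$ has total mass zero and satisfies
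\[
|\tilde\alpha|\le\mu,\qquad\|\alpha-\tilde\alpha\|\le Ce^{-c4^n}\le d^{-2}.
\]
For $i\in J$ and $e\in\{0,1\}$, choose independent variables $x_i^e$ and $-y_i^e$ with law $\mu+(e-\frac14)\tilde\alpha$. Put $x_i=x_i^{b_i}$ and $y_i=y_i^{b_i'}$. For $i\notin J$ put $x_i=z_i+\gamma_i$ and $y_i=0$.

Under $\E_{1/4,\theta}$, the law of $x_i-y_i$ for $i\in J$ is $\mu*\mu+(\theta-\frac1{16})\tilde\alpha*\tilde\alpha$. For $\theta=\frac1{16}$ the mean of $v(x-y)$ is therefore $u(z)$. For $\theta=\frac1{16}+\frac{q'}2$ it differs from $\E\,u(z+Z)$ by at most $Csq'/d$. Apply Lemma~\ref{L:coupling} conditionally on the auxiliary variables. They have Gaussian tails, so the mean of $\log(d+M)$ is at most $C\log d$. This gives $\Delta(a_0,q_0)\le C\Lambda q_0$.

\emph{The second inequality.} Let $\theta\le q_{l+1}$ and $q=q_l/2$. With independent random signs $\eta_i$, put
\[
x=z+a_l(\eta_ib_i)_{i\in J},\qquad y=-a_l(\eta_ib_i')_{i\in J}.
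\]
Using Lemma~\ref{L:coupling} twice for fixed signs, we get
\[
|\E_{q,\theta}\,u(x-y)-\E_{q,0}\,u(x-y)|\le C\Lambda(\theta/q+q)\le C\Lambda16^{-n}.
\]
Under $\E_{q,0}$, the coordinates of $x-y-z$ in $J$ are jumps of size $a_l$ that occur with probability $q_l$. So the second mean is within $\Delta(a_l,q_l)$ of $u(z)$.

Under $\E_{q,\theta}$, jumps of size $a_{l+1}$ occur with probability $\theta$; call their vector $Z$. Given $Z$, the other coordinates in $J$ make jumps of size $a_l$ with probability $2(q-\theta)/(1-\theta)\le q_l$. So the first mean is within $\Delta(a_l,q_l)$ of $\E\,u(z+Z)$. This proves \eqref{eq:rec}.
\end{proof}

\section{Auxiliary results for the lower bound}\label{S:lower}

\paragraph{The kernel}
Put $r=\sqrt{\log d}$ and $a=2re^r$. Fix an odd integer $N\in[17a,18a]$; note that $N\le d$. We identify $\mathbb Z/N$ with the integers in $(-N/2,N/2)$. On $G=(\mathbb Z/N)^d$ let
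\[
\|z\|=\frac1a\Big(\sum_i|z_i|^r\Big)^{1/r},\qquad \kappa_i(x,y)=(y-x)_i\,e^{-\|y-x\|^r}.
\]
Then $\|y-x\|$ is a metric, $\kappa_i(x,x)=0$ and $|\kappa_i|\le N$. Moreover
\begin{equation}\label{eq:tail}
|\kappa_i(x,y)|\le Ne^{-2^r}\le d^{-9}\qquad\text{if }\|y-x\|>2 .
\end{equation}
Let $\cB$ and $\cB'$ be the closed balls of radii $2$ and $4$ around $0$. For $x,y\in\cB'$ we have $(y-x)_i=y_i-x_i$ as integers.

We regard $\kappa_i$ as the operator $u\mapsto\sum_x\kappa_i(x,\cdot)u(x)$ from $\ell^1(G)$ to $\ell^\infty(G)$. For a real $d\times d$ matrix $\theta$, put
\[
T_\theta=\sum_{j,i}\theta_{ji}\,\cS_j\otimes\kappa_i,\qquad
|\theta|=\Big(\sum_j\Big(\sum_i|\theta_{ji}|\Big)^2\Big)^{1/2}.
\]

\begin{lemma}[Local factorization]\label{L:factor}
There are an exponent $p_1$ with $p_1^*\le e^{Cr}$, a finite dimensional space $E=\ell^{p_1}(\ell^{p_1'})$, and maps $\alpha:\cB'\to E$, $\beta:\cB'\to E^*$ bounded by $C$, such that $e^{-\|y-x\|^r}=\av{\alpha(x),\beta(y)}$ for $x,y\in\cB'$.
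\end{lemma}

\begin{proof}
Write $e^{-\|y-x\|^r}=\Phi'\Phi''$. The function $\Phi'$ collects the factors $e^{-|y_i-x_i|^r/a^r}$ with $|x_i|\ge|y_i|$, and $\Phi''$ collects the others. Let $w_i=(2|x_i|/a)^r$, so that $\sum w_i\le8^r$. The $i$-th factor of $\Phi'$ lies in $[e^{-w_i},1]$. It can thus be written as $e^{-w_i}+(1-e^{-w_i})\,b(x_i,y_i)$ with $0\le b\le1$.

Consider words $m\in(\mathbb Z/N\cup\{*\})^d$, and let $|m|$ be the number of letters different from $*$. Let $P_x$ be the law of the word with independent letters in which $m_i=*$ with probability $e^{-w_i}$, and $m_i=x_i$ otherwise. Expanding the product gives
\[
\Phi'=\sum_mP_x(m)\,b_y(m),\qquad b_y(m)=\prod_{m_i\ne*}b(m_i,y_i)\in[0,1].
\]
The weight $\lambda(m)=(dN)^{-|m|}$ has total mass $(1+1/d)^d\le e$. Let
\[
p_1=1+\frac1{8^r\log(dN)},\qquad\alpha'(x)=P_x\lambda^{-1/p_1'},\qquad\beta'(y)=b_y\lambda^{1/p_1'}.
\]
Then $\Phi'=\av{\alpha'(x),\beta'(y)}$ and $\|\beta'(y)\|_{p_1'}\le e$. Also
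\[
\|\alpha'(x)\|_{p_1}^{p_1}\le\sum_mP_x(m)(dN)^{(p_1-1)|m|}\le\exp\Big(\big(e^{8^{-r}}-1\big)\sum_iw_i\Big)\le e^2 .
\]
Exchanging the roles of $x$ and $y$ gives $\Phi''=\av{\alpha''(x),\beta''(y)}$, with $\alpha''$ bounded in $\ell^{p_1'}$ and $\beta''$ bounded in $\ell^{p_1}$. Take $\alpha=\alpha'\otimes\alpha''$ and $\beta=\beta'\otimes\beta''$.
\end{proof}

\begin{lemma}[The dyadic transforms at one scale]\label{L:onescale}
There is a constant $D=e^{Cr}$ such that $\|T_\theta\|_{L^2(\ell^1(G))\to L^2(\ell^\infty(G))}\le D|\theta|$ for all $\theta$.
\end{lemma}

\begin{proof}
Let $|\theta|=1$.

\emph{Step 1: one ball.} Let $f$ take values in $\ell^1(\cB)$, and let $g$ take values in $\ell^1(\cB')$. For independent random signs $\varsigma_j$, put $\ell_\varsigma(x)=\sum_{j,i}\varsigma_j\theta_{ji}x_i$. Since $|x_i|\le4a$ on $\cB'$, we have $\E\,\ell_\varsigma(x)^2\le16a^2$ there. Define
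\[
F=\sum_xf(x)\alpha(x),\qquad F_\varsigma=\sum_xf(x)\ell_\varsigma(x)\alpha(x),
\]
and define $\tilde F,\tilde F_\varsigma$ in the same way from $g$ and $\beta$. Orthogonality of the signs gives
\[
\av{T_\theta f,g}=\E\big(\av{\cS^\varsigma F,\tilde F_\varsigma}-\av{\cS^\varsigma F_\varsigma,\tilde F}\big).
\]
By Minkowski's inequality, $(\E\|F_\varsigma\|_E^2)^{1/2}\le Ca\|f\|_{\ell^1}$ pointwise, and likewise for $\tilde F_\varsigma$. Thus \eqref{eq:lattice} bounds the pairing by $Ca(p_1^*)^2\|f\|_2\|g\|_2$.

The entries with $x\in\cB$ and $y\notin\cB'$ obey \eqref{eq:tail}. By \eqref{eq:lattice} with exponent $\log|G|\le d^2$, they contribute an operator of norm at most $Cd\cdot d^{-9}\log|G|\le C$. Now use Lemma~\ref{L:exponent} and translation invariance. If $f$ takes values in $\ell^1(z+\cB)$ for some $z\in G$, then
\begin{equation}\label{eq:local}
\|T_\theta f\|_{L^p(\ell^\infty(G))}\le p^*e^{Cr}\|f\|_{L^p(\ell^1)},\qquad1<p<\infty .
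\end{equation}

\emph{Step 2: removal of heavy balls.} By Lemma~\ref{L:exponent}, it suffices to show that $\|T_\theta f\|_{L^1(\ell^\infty)}\le e^{Cr}$ for simple $f$ with $\|f\|_{\ell^1}\le1$ pointwise. We may assume $f\ge0$. Write $f(A)=\sum_{x\in A}f(x)$, and let $\eta=d^{-10}$.

We define sets $U_I\subset G$ from the top of the dyadic tree down. At $I$, start with $U=U_{\hat I}$, or with $U=G$ if $I=I_0$. As long as some set $A=U\cap(z+\cB)$ satisfies $\av{f(A)}_I>\eta$, record the pair $(I,A)$ and remove $A$ from $U$. What remains is $U_I$. Then
\[
f=\av f_{I_0}+f^U+\sum_{(I,A)}f^{I,A},
\]
where
\[
f^U=\sum_I(f,h_I)h_I\one_{U_I},\qquad f^{I,A}=\one_I\,(f-\av f_I)\one_A .
\]
The recorded sets $I\times A$ are disjoint, so $\sum_{(I,A)}|I|\av{f(A)}_I\le1$.

Choose $p$ with $p'=\log(1/\eta)$. Since $f(A)\le1$, we have $\|f^{I,A}\|_p\le2(|I|\av{f(A)}_I)^{1/p}$. By (S2), H\"older's inequality and \eqref{eq:local},
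\[
\|T_\theta f^{I,A}\|_1\le e^{Cr}|I|\av{f(A)}_I^{1/p}\le e^{Cr}\eta^{-1/p'}|I|\av{f(A)}_I .
\]
As $\eta^{-1/p'}=e$, these terms add up to at most $e^{Cr}$.

\emph{Step 3: the remainder.} Let $M_{i,y}=(\kappa_if^U)(y)$, a scalar function of mean zero. Fix a dyadic interval $J$. If $x\notin U_J$, then $f^U(x)$ is constant on $J$. If $x\in U_J$, then on $J$ it equals, up to a constant, the nonnegative martingale $\E_tf(x)$ stopped when $x$ is removed. Since no ball is heavy in $U_J$, \eqref{eq:tail} gives
\[
\big\langle|M_{i,y}-\av{M_{i,y}}_J|\big\rangle_J\le2\sum_{x\in U_J}|\kappa_i(x,y)|\av{f(x)}_J\le2(N\eta+d^{-9})\le4d^{-9}.
\]
The John--Nirenberg inequality and \eqref{eq:lattice} yield $\|\cS_jM_{i,y}\|_p\le Cp^2d^{-9}$ for $p\ge2$. With $p=d^2$ we conclude that
\[
\|T_\theta f^U\|_1\le\sum_j\big\|\max_{i,y}|\cS_jM_{i,y}|\big\|_p\le Cd\,(d|G|)^{1/p}p^2d^{-9}\le C .\qedhere
\]
\end{proof}

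On the torus $(\R/N\mathbb Z)^d$, let $\lfloor\vartheta\rfloor\in G$ denote the coordinatewise integer part of $\vartheta$.

\begin{lemma}[The Riesz transforms at one scale]\label{L:riesz}
There is an absolute constant $c_0>0$ such that for all $j$
\[
\sum_{x,y\in G}\kappa_j(x,y)\int\cR_j(\one_{\{\lfloor\vartheta\rfloor=x\}})\,\one_{\{\lfloor\vartheta\rfloor=y\}}\ge c_0 .
\]
\end{lemma}

\begin{proof}
Let $\phi_0$ and $\phi_1$ be the periodic piecewise affine interpolations of the functions $e^{-|k/a|^r}$ and $ke^{-|k/a|^r}$ of $k\in\mathbb Z/N$. The mean over $\vartheta$ of $\kappa_j(\lfloor\vartheta\rfloor,\lfloor\vartheta+z\rfloor)$ is $\phi_1(z_j)\prod_{i\ne j}\phi_0(z_i)$. Let $p_t$ be the heat kernel on $\R/N\mathbb Z$. Since $\cR_j=-\pi^{-1/2}\int_0^\infty t^{-1/2}\partial_je^{t\Delta}\,dt$, the sum in the statement equals
\[
\frac1{\sqrt\pi}\int_0^\infty\Big(\int-p_t'\,\phi_1\Big)\Big(\int p_t\,\phi_0\Big)^{d-1}\frac{dt}{\sqrt t}.
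\]
Both $-p_t'$ and $\phi_1$ are odd and nonnegative on $[0,N/2]$, so the integrand is nonnegative. For $t$ below a small absolute constant,
\[
\int-p_t'\,\phi_1\ge\frac1e\int_{-1}^1-z\,p_t'(z)\,dz\ge\frac1{2e},
\]
and
\[
\int p_t\,\phi_0\ge1-a^{-r}\,\E(1+|\gamma_1|)^r\ge1-\Big(\frac{1+\sqrt r}a\Big)^r\ge1-\frac1d .
\]
The claim follows.
\end{proof}

\paragraph{Repetition over many scales}
Let $L=m^2$ for a large integer $m$. A word $Q\in G^l$, $0\le l\le L$, is identified with the set of words in $G^L$ that begin with $Q$. For $u\in\ell^1(G^L)$, let $u(Q)$ be the sum of $u$ over this set. For $\ell^1(G^L)$-valued functions $f$ and $g_{ji}$ on $I_0$, and $1\le l\le L$, define
\[
\fB_l(f,g)=\sum_{Q\in G^{l-1}}\sum_{j,i}\sum_{x,y\in G}\kappa_i(x,y)\int\cS_jf(Qx)\;g_{ji}(Qy).
\]
We write $|g|=\big(\sum_j(\sum_i\|g_{ji}\|_{\ell^1})^2\big)^{1/2}$.

Lemma~\ref{L:onescale} applies only when $g$ is a constant matrix times a single measure. The next proof shows that, at most scales, this is essentially the case.

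\begin{lemma}[The dyadic transforms at many scales]\label{L:many}
If $f,g$ are simple, with $\|f\|_{\ell^1}\le1$ and $|g|\le1$ pointwise, then
\[
\sum_{l=1}^L\fB_l(f,g)\le2DL+C_dL^{7/8}.
\]
\end{lemma}

\begin{proof}
By (S1) and Cauchy--Schwarz, every $\tilde g$ satisfies
\begin{equation}\label{eq:trivial}
|\fB_l(f,\tilde g)|\le C_d\Big(\sum_{Q\in G^l}\sum_{j,i}\|\tilde g_{ji}(Q)\|_2^2\Big)^{1/2}\le C_d\big\||\tilde g|\big\|_2 .
\end{equation}
Let $f,g$ be constant on the intervals of generation $t_*$. Choose a probability measure $\mu(\omega)$ on $G^L$, also constant on these intervals, with $\mu\ge\frac1d\sum_{j,i}|g_{ji}|$. Then $g=\psi\mu$, where $\psi$ is a matrix valued function on $I_0\times G^L$ with entries bounded by $d$. We equip this product with the probability measure $d\omega\,\mu(\omega)$.

Let $\eta=m^{-1/2}$. For a word $Q$, let $\tau_Q$ be the first $t\le t_*$ with $\E_t\mu(Q)>\eta$, or $t_*$ if there is none. The atoms at this stopping time are the \emph{stopping intervals} of $Q$. The time $\tau_Q$ increases when $Q$ is extended. Hence the partitions into the sets $I\times Q$, with $Q\in G^l$ and $I$ a stopping interval of $Q$, form a filtration indexed by $l$. Let $\psi_l$ be the martingale generated by $\psi$ in this filtration.

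Split the levels into $m$ groups $l_0<l\le l_1=l_0+m$. Fix one group, and let $\delta=\|\psi_{l_1}-\psi_{l_0}\|_2$. The forms in this group involve $g$ only through the $g(Q)$ with $Q\in G^{l_1}$. For such $Q$ put
\[
\nu(Q)=\E_{\tau_Q}\mu(Q),\qquad g'(Q)=\E_{\tau_Q}g(Q)=\psi_{l_1}\nu(Q),\qquad g''(Q)=\psi_{l_0}\nu(Q).
\]
Extend these to shorter words by summation. The norms $|g'|$ and $|g''|$ are taken in $\ell^1(G^{l_1})$.

\emph{Step 1: from $g$ to $g'$.} Summed over the group, the forms $\fB_l(f,g-g')$ give
\[
\sum_{Q\in G^{l_1}}\sum_{j,i}\int\cS_j\phi_{i,Q}\;(g-g')_{ji}(Q),\qquad
\phi_{i,Q}=\sum_{l_0<l\le l_1}\sum_{x}\kappa_i(x,Q_l)f(Q_1\cdots Q_{l-1}x).
\]
Only letters $x\ne Q_l$ contribute, and the corresponding words are disjoint sets. Hence $|\phi_{i,Q}|\le N$.

The function $(g-g')(Q)$ is a sum of bounded pieces of mean zero. They are supported on the stopping intervals $I$ of $Q$ with $\av{\mu(Q)}_I>\eta$. By (S1) and (S2), each piece contributes at most $C_d|I|$. The total length of these intervals, over all $Q$, is at most $\eta^{-1}\sum_{Q,I}|I|\av{\mu(Q)}_I\le\eta^{-1}$. So the error is at most $C_d/\eta$.

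\emph{Step 2: from $g'$ to $g''$.} The dual form of Doob's inequality states that $\|\sum_Q\E_{\tau_Q}F_Q\|_2\le2\|\sum_QF_Q\|_2$ for $F_Q\ge0$. Apply it to $F_Q=\sum_i|g_{ji}(Q)|$ for each $j$. Apply it also to $F_Q=|\psi_{l_1}-\psi_{l_0}|\,\mu(Q)$, followed by Jensen's inequality. This gives
\[
\big\||g'|\big\|_2\le2,\qquad\big\||g'-g''|\big\|_2\le C_d\delta .
\]
By \eqref{eq:trivial}, passing to $g''$ costs at most $C_d\delta$ per level.

\emph{Step 3: the main term.} Fix a level $l$ in the group. For $P\in G^{l_0}$ and a stopping interval $I$ of $P$, the function $\psi_{l_0}$ is a constant matrix $\theta$ on $I\times P$. For $Q\in G^l$ extending $P$, split $g''(Q)$ into $\E_{\tau_P+1}g''(Q)$ and the rest.

If $\tau_P=0$, the first part is a combination of $1$ and $h_{I_0}$, and it contributes nothing. Otherwise its entries are bounded by $2d\,\E_{\tau_P}\mu(Q)$, and $\E_{\tau_P}\mu(Q)\le2\eta$. The sum of $\|\E_{\tau_P}\mu(Q)\|_2^2$ over these $P$ and $Q$ is at most $2\eta$. By \eqref{eq:trivial}, the first parts contribute at most $C_d\sqrt\eta$.

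On $I$, the rest involves only Haar functions $h_J$ with $J\subsetneq I$. Let $Q\in G^{l-1}$ extend $P$. By (S3) and Lemma~\ref{L:onescale}, the contribution of $I$ and of the words $Qx$, $Qy$ is at most
\[
D\,\Big\|\one_I\sum_{w\in Q}|f(w)|\Big\|_2\ \big\|\one_I\,|\theta|\,\nu(Q)\big\|_2 .
\]
Summed over $I$ and $Q$, the squares of the first norms give at most $1$. The squares of the second norms give at most $\||g''|\|_2^2$. So the total is at most $D(2+C_d\delta)$.

Altogether, the group contributes at most $2Dm+C_d(m\delta+m\sqrt\eta+1/\eta)$. Martingale differences are orthogonal, so the numbers $\delta$ of the $m$ groups add up to at most $C_d\sqrt m$. The total error is therefore at most $C_dm^{7/4}=C_dL^{7/8}$.
\end{proof}

\section{Proof of the main results}\label{S:main}

\subsection{Upper bounds free of the dimension}

\begin{proof}[Proof of Theorem~\ref{T:free}]
Let $f$ be an $X$-valued trigonometric polynomial.

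(a) Denote also by $f$ its bounded harmonic extension to $\R_+\times\mathbb T^d$. Let $\vartheta$ be uniform on $\mathbb T^d$ and independent of $U,V$, and let $y>0$. Define a $(d+1)$-dimensional Brownian motion by
\[
W^0=y+\sum_j\lambda_jV^j,\qquad W^j=\vartheta_j+U^j .
\]
Let $\tau$ be the time at which $W^0$ hits zero. Then $W_\tau$ is uniform on $\mathbb T^d$. By It\^o's formula,
\[
f(W_\tau)=f(W_0)+\sum_j\int_0^\tau\big(\partial_jf\,dU^j+\lambda_j\partial_0f\,dV^j\big).
\]
Put $N_j=\int_0^\tau(\lambda_j\partial_0f\,dU^j-\partial_jf\,dV^j)$. Lemma~\ref{L:brownian}, applied for each $\vartheta$, gives $\|(N_j)_j\|_p\le\|\vS\|_p\|f\|_p$.

Let $g=e^{-|\xi|x_0-i\xi\cdot x}$ with $\xi\in\mathbb Z^d\setminus\{0\}$. The Green function of $W^0$ is $2\min(x_0,y)$. Therefore
\[
\E\,N_j\,g(W_\tau)=\lambda_j\E\int_0^\tau(\partial_0f\,\partial_jg-\partial_jf\,\partial_0g)\,dt
=\lambda_j\frac{i\xi_j}{|\xi|}\big(1-e^{-2y|\xi|}\big)\hat f(\xi).
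\]
Also $\E N_j=0$. Thus $\E(N_j\mid W_\tau=\cdot\,)$ converges uniformly to $-\lambda_j\cR_jf$ as $y\to\infty$. Jensen's inequality proves (a). Taking $\lambda=(1,0,\dots,0)$ shows that $\hbar_p\le\|\vS\|_p$.

(b) Fix $\vartheta$, let $\gamma=(U^j_1)_j$, and put $M=\cH_\gamma f(\vartheta)$. Write $M=\E M+\sum_j\int_0^1a_j\,dU^j$. The transforms in Lemma~\ref{L:brownian} are $N_j=-\int_0^1a_j\,dV^j$, and
\[
\E\,\gamma_jM=\int_0^1\E a_j\,dt=-\E\,V_1^jN_j .
\]
If $\sum_j|x_j^*|^2=1$, then $(V_1^jx_j^*)_j$ has norm at most $\|\gamma_1\|_{\max(2,p')}$ in $L^{p'}(\ell^2_d(X^*))$. By H\"older's inequality and Lemma~\ref{L:brownian},
\[
\Big(\sum_j|\E\,\gamma_jM|^2\Big)^{1/2}\le C_p\|\vS\|_p\|M\|_p .
\]
Take the $L^p$ norm in $\vartheta$, and use \eqref{eq:pisier} and $\|\cH_\gamma\|_p\le\hbar_p$.
\end{proof}

\subsection{Upper bound for the Riesz vector}

\begin{proof}[Proof of the upper bound in Theorem~\ref{T:main}]
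Since $K_p(d)\le\sqrt d$, we may assume that $d$ is large. We first treat $p=2$, in the notation of Section~\ref{S:upper}. By \eqref{eq:pisier} and Gaussian integration by parts,
\[
\av{\cR_jf,g_j}=\sqrt\pi\,\partial_ju_j(0).
\]

Let $\theta=q_{2n}$, and let $a=a_l$ with $0\le l<2n$. Let $J$ be a random set that contains each index independently with probability $\theta$. For $j\in J$ put $\chi_j=a\,\eps_{t-1}\one_{\{\eps_t=1\}}$, where $t$ is in slice $j$ and both $t-1$ and $t$ lie in the $j$-th block. Let $x=\sum_{j\in J}\chi_je_j$, with $(e_j)$ the standard basis.

A direct computation with \eqref{eq:toss} shows that, for a function $\phi$ on $\R$,
\[
\sigma_j^{\chi_j,\chi_j}(\phi)=\tfrac18\big(\phi(2a)-2\phi(a)+2\phi(-a)-\phi(-2a)\big).
\]
Moreover $\sigma_i^{\chi_j,\chi_j}=0$ for $i\neq j$. Indeed, the only other toss involved is $\eps_{t-1}$. Its transform $-\eps_{t-2}\eps_{t-1}$ is orthogonal to all functions of $\eps_{t-1},\eps_t$. Since $u_j$ is odd, \eqref{eq:product} and averaging over $J$ give
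\[
\E\,\sigma_j^{x,x}(u_j)=\frac\theta4\,\E\big[u_j(2ae_j+Z^j)-2u_j(ae_j+Z^j)\big].
\]
Here $Z^j=\sum_{i\in J,\,i>j}(\chi_i-\chi_i')e_i$, with independent copies $\chi_i'$ of the $\chi_i$.

The coordinates of $Z^j$ with $i>j$ are independent, identically distributed and symmetric. They take values in $\{0,\pm a,\pm2a\}$ and are nonzero with probability at most $\theta$. Conditioning on the jumps of size $2a$, we remove those of size $a$. Then we remove those of size $2a$. By Lemma~\ref{L:jumps}, this changes each of the two means by at most $C\Lambda4^{-n}\rho_j$. Since $\sum\rho_j\le\sqrt d$, Lemma~\ref{L:scales} now gives
\[
\sum_j|u_j(2a_le_j)-2u_j(a_le_j)|\le C\Lambda\big(\theta^{-1}+\sqrt d\,4^{-n}\big)\le C\Lambda\sqrt d\,4^{-n}.
\]
The last step uses $\theta^{-1}=2^{8n^2+4n}$ and the choice of $n$.

Next we telescope:
\[
\frac{u_j(a_0e_j)}{a_0}=\frac{u_j(a_{2n}e_j)}{a_{2n}}-\sum_{l=0}^{2n-1}\frac{u_j(2a_le_j)-2u_j(a_le_j)}{2a_l}.
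\]
The first term on the right is at most $s\rho_j2^{-n}$ in modulus, and $\sum_l1/(2a_l)\le2^n$. Since $u_j(0)=0$ and $|\partial_j^2u_j|\le Cs\rho_j$, the left side is within $Cs\rho_j2^{-n}$ of $\partial_ju_j(0)$. Hence $\sum_j|\partial_ju_j(0)|\le C\Lambda\sqrt d\,2^{-n}$. By duality,
\[
\|\vR\|_2\le C\sqrt d\,2^{-n}\log d\ \|\vS\|_2\le C\sqrt d\,e^{-c\sqrt{\log d}}\,\|\vS\|_2 .
\]

For $p\ne2$, choose $p_0\in(1,\infty)$ such that $p$ lies strictly between $p_0$ and $2$. By Lemma~\ref{L:exponent}, both $\|\vS\|_{p_0}$ and $\|\vS\|_2$ are at most $C_p\|\vS\|_p$. Marcinkiewicz interpolation between the last estimate and $\|\vR\|_{p_0}\le\sqrt d\,\|\vS\|_{p_0}$ completes the proof.
\end{proof}

\subsection{Lower bound for the Riesz vector}

\begin{proof}[Proof of the lower bound in Theorem~\ref{T:main}]
For bounded $d$, the space $X=\R$ suffices, by (S1) and Lemma~\ref{L:exponent}. Let $d$ be large, and use the notation of Section~\ref{S:lower}.

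Let $H$ be the Euclidean space indexed by the words of lengths $1,\dots,L$. Define $A:\ell^1(G^L)\to H$ and $B:H\to\ell^\infty(\{1,\dots,d\}\times G^L)$ by
\[
Au=(u(Q))_Q,\qquad (Bh)(i,y)=\sum_{l=1}^L\sum_{x\in G}\kappa_i(x,y_l)\,h(y_1\cdots y_{l-1}x).
\]
Then $\|A\|\le\sqrt L$ and $\|B\|\le C_d\sqrt L$. Also $\|BA\|\le N$, because each entry of $BA$ receives a contribution only from the first letter at which the two words differ. Following \cite{LvN}, let $X$ be the space $H$ with the norm
\[
|h|_X=\frac1N\|Bh\|_\infty+\min_u\big(\|u\|_1+|h-Au|_H\big).
\]

\emph{The dyadic vector.} Let $f$ be simple with $|f|_X\le1$. Write $f=Au+v$ with simple $u,v$ such that $\|u\|_1+|v|_H\le1$. Then $|f|_H\le\sqrt L$, and
\[
|\cS_jf|_X\le\frac1N\|BA\cS_ju\|_\infty+C_d\sqrt L\,|\cS_jv|_H+|\cS_jf|_H .
\]
By duality, the norm of $(BA\cS_ju)_j$ in $L^1(\ell^2_d(\ell^\infty))$ is the supremum of $\sum_l\fB_l(u,g)$ over simple $g$ with $|g|\le1$. Lemma~\ref{L:many} and (S1) give
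\[
[\vS]\le2DL/N+C_dL^{7/8}.
\]
Fix $L$ so large that this is at most $3DL/N$. By Lemma~\ref{L:exponent}, for all $p$,
\begin{equation}\label{eq:S}
\|\vS\|_p\le Cp^*DL/N .
\end{equation}

\emph{The Riesz vector.} We use Bourgain's modulation. For bounded real functions $\phi,u,v$ on the torus, as the integer $k$ tends to infinity,
\begin{equation}\label{eq:modulation}
\int\cR_j\big(\phi\,u(k\,\cdot)\big)\,\phi\,v(k\,\cdot)\longrightarrow\int\phi^2\ \int(\cR_ju)\,v .
\end{equation}
For trigonometric polynomials this follows from the homogeneity of the multiplier. The mean of $u$ contributes nothing, because $\int(\cR_j\phi)\phi=0$. The general case follows by approximation with Fej\'er means.

Let $x(\vartheta)=(\lfloor k_1\vartheta\rfloor,\dots,\lfloor k_L\vartheta\rfloor)\in G^L$ and $f(\vartheta)=A\delta_{x(\vartheta)}$. Then $|f|_X\le2$, and the coordinate $f(Q)$ is the indicator of $\{x(\vartheta)\in Q\}$. Hence
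\[
\int(B\cR_jf)(j,x(\vartheta))\,d\vartheta=\sum_{l=1}^L\sum_{Q\in G^{l-1}}\sum_{x,y\in G}\kappa_j(x,y)\int\cR_jf(Qx)\;f(Qy).
\]
The $l$-th term depends only on $k_1,\dots,k_l$. Apply \eqref{eq:modulation} with $\phi=f(Q)$, where $\phi=1$ for the empty word, and note that $\sum_Q\int\phi^2=1$. As $k_l\to\infty$, the $l$-th term tends to the sum in Lemma~\ref{L:riesz}. So we can choose $k_1,\dots,k_L$ one after another in such a way that every term is at least $c_0/2$, for all $j$. It follows that
\[
2\|\vR\|_p\ge\frac1{\sqrt d}\sum_j\|\cR_jf\|_{L^1(X)}\ge\frac{c_0\sqrt d\,L}{2N}.
\]
Together with \eqref{eq:S} and $D=e^{C\sqrt{\log d}}$, this gives
\[
\frac{\|\vR\|_p}{\|\vS\|_p}\ge\frac c{p^*}\,\sqrt d\;e^{-C\sqrt{\log d}} .\qedhere
\]
\end{proof}

\end{document}
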